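\documentclass{iopart}
\usepackage{amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mean}[1]{\langle #1 \rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\kap}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\ra}{\rightarrow}
\newcommand{\ts}{t_\mathrm{s}}

\begin{document}

\title[Work distribution for driven anharmonic traps]{Work distribution for
  driven anharmonic traps: Exact remainder and sharp thresholds for the
  Gaussian approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study the work done on an overdamped Brownian system in a $d$-dimensional
  confining potential that need not have a spectral gap. We derive an exact
  formula for the error made by truncating the cumulant expansion of the free
  energy. For small driving speed $\kap$ this error is controlled by
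  $\al=(a-d)/2$, where $a$ is the virial of the potential at infinity. The
  error of the Gaussian estimate is $O(\kap^2)$ whenever $\al>2$, and this
  threshold is optimal: logarithmic traps give $\kap^2\ln(1/\kap)$ for $\al=2$
  and $\kap^\al$ for $0<\al<2$, with explicit amplitudes. The work
  distribution becomes Gaussian whenever $\al>1$. For logarithmic traps with
  $\al<1$ it tends instead to a stable law of index $1+\al$.
\end{abstract}

\maketitle


\section{Introduction}

The work needed to change the potential of a small system in a finite time
differs from one realization to the next. The relations of
Jarzynski~\cite{jarz97} and Crooks~\cite{croo99} tie its distribution to the
free energy difference $\Delta F$, but the exponential average involved is
hard to sample. A common remedy is to drive slowly, where a Gaussian
distribution is expected~\cite{hend01,spec04}, and to estimate $\Delta F$ from
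the mean and variance alone.

Speck~\cite{spec11} tested this estimate on a harmonic trap of time-dependent
strength. He reduced the generating function to two ordinary differential
equations and found numerically that the error is proportional to the square
of the driving speed $\kap$. He left open how far the exponent 2 depends on
the system, and how to treat other potentials. Exact results have since been
obtained for harmonic traps with a logarithmic core~\cite{ryab13} or with
inertia~\cite{kwon13}, and corrections to the Gaussian have been computed
perturbatively~\cite{hopp13,blab20}. The most general result we know of is due
to Xu, Qiao and Quan~\cite{xu26}. From a field-theoretic expansion they find
that the $n$th cumulant of the work scales as $\kap^{n-1}$, with a coefficient
given by equilibrium correlations. As they stress, their argument requires a
spectral gap.

Less is known without a gap. Anomalous powers of $\kap$ occur for fields driven
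through a critical point~\cite{qiao26}. Slow relaxation also changes the
scaling of the mean dissipation at second order in the driving
amplitude~\cite{naze26,slow26}. In \emph{static} logarithmic potentials, time
averages fluctuate anomalously~\cite{dech11} and can obey stable limit
theorems~\cite{four21,beth21}. None of these results tells us for which
potentials the Gaussian description of the work holds.

Here we answer Speck's question for overdamped dynamics in any dimension, with
protocols of arbitrary amplitude and without assuming a gap. The relevant
quantity is the virial $a$ of the potential at infinity, in units of the
thermal energy. We prove the Gaussian limit for $a>d+2$, the $\kap^2$ law for
$a>d+4$, and the $\kap^{n-1}$ law for the $n$th cumulant for $a>d+2n-2$. We
then determine the asymptotics for logarithmic traps at and below these
thresholds, which shows that none of them can be lowered. Every error exponent
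between 0 and 2 occurs, and the Gaussian limit itself can fail.


\section{Work distribution and its generating function}

We set the thermal energy and the mobility to one and consider
\begin{equation}
  \label{eq:sde}
  \dd x_t = -\nabla U(x_t,\kap t)\,\dd t + \sqrt2\,\dd\beta_t, \qquad
  0\leqslant t\leqslant\ts\equiv1/\kap,
\end{equation}
where $\beta_t$ is a standard Brownian motion in $\mathbb R^d$. The potential
$U(x,u)$ is twice continuously differentiable on $\mathbb R^d\times[0,1]$.
Define
\begin{equation}
  \label{eq:alpha}
  a \equiv \liminf_{|x|\ra\infty}\,\min_u\, x\cdot\nabla U(x,u), \qquad
  \al \equiv \frac{a-d}{2}.
\end{equation}
Two assumptions are in force throughout:
\begin{enumerate}
\item $0<\al\leqslant\infty$;
\item $|\partial_uU|\leqslant C_\ell(1+|x|)^\ell$ for some $\ell$ if
  $\al=\infty$, and for every $\ell>0$ if $\al<\infty$.
\end{enumerate}
The case $\al=\infty$ includes the harmonic trap and polynomial potentials with
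a positive definite leading part and any number of wells. It also includes
$k(u)(1+|x|^2)^{p/2}$ with $k>0$ and any $p>0$, which has no gap for $p<1$.
Below, $C$ and $c$ denote positive constants that do not depend on $\kap$, on
times or on positions.

The equilibrium density $\pi_u=e^{F(u)-U(\cdot,u)}$ is bounded by
$C(1+|x|)^{-a'}$ for every $a'<a$. Hence the free energy $F$ is continuously
differentiable, and
\begin{equation*}
  V(x,u) \equiv \partial_uU(x,u)-F'(u)
\end{equation*}
has zero mean under $\pi_u$. With $V_t\equiv V(x_t,\kap t)$, the work
dissipated after time $s$ is
\begin{equation}
  \label{eq:W}
  W_s \equiv \kap\int_s^{\ts}\dd t\;V_t,
\end{equation}
and the total work is $w=\Delta F+W_0$. We write $\mean{\cdots}_s$ for the
average over the driven process \emph{started at time $s$ from
  $\pi_{\kap s}$}. The physical average is $\mean{\cdots}\equiv
\mean{\cdots}_0$. Our generating function is
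\begin{equation}
  \label{eq:psi}
  \psi_\lam(s) \equiv \mean{e^{-\lam W_s}}_s, \qquad \psi_\lam(\ts)=1,
\end{equation}
where $\lam$ is always purely imaginary. If $c_n$ is the $n$th cumulant of
$W_0$, truncating the Jarzynski relation at order $N$ gives the estimate
\begin{equation}
  \label{eq:FN}
  \Delta F_N \equiv \mean{w} + \sum_{n=2}^N(-1)^{n-1}\frac{c_n}{n!}.
\end{equation}
The Gaussian estimate of Ref.~\cite{spec11} is $\Delta F_2$.

We first check that these cumulants exist. Given $d<a'<a$, choose $r_0$ such
that $x\cdot\nabla U\geqslant a'$ for $|x|\geqslant r_0$. In this region the
drift of $|x_t|$ is at most $(d-1-a')/|x_t|$. Let $z_t\geqslant r_0$ be the
diffusion with drift $(d-1-a')/z$, reflected at $r_0$ and driven by the radial
noise of $x_t$. By one-dimensional comparison, the inequality
$|x_t|\leqslant z_t$ persists once it holds. In particular, (\ref{eq:sde}) does
not explode. The stationary law of $z_t$ has the tail $(r_0/z)^{a'-d}$. This
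tail dominates that of $|x|$ under $\pi_u$, because $|x|^{a'}\pi_u(x)$ is
non-increasing along rays beyond $r_0$. We may therefore take $z_t$ stationary
and obtain
\begin{equation}
  \label{eq:mom}
  \mean{|x_t|^{2p}}_s\leqslant C \quad (0<p<\al), \qquad
  \mean{|V_t|^m}_s\leqslant C \quad (0<m<\infty).
\end{equation}
The second bound follows from the first and assumption (ii).

We also need the Hummer--Szabo relation~\cite{humm01}. For $s<r$ and a bounded
functional $G$ of the path from time $r$ on,
\begin{equation}
  \label{eq:hs}
  \mean{e^{-Z}G}_s = \mean{G}_r, \qquad Z\equiv W_s-W_r.
\end{equation}
It holds under our assumptions by the usual argument. By the formulas of
Girsanov and It\^o, the weight of a path on $[s,r]$ relative to free diffusion
started from Lebesgue measure is
\begin{equation*}
  \sqrt{\pi_{\kap s}(x_s)\pi_{\kap r}(x_r)}\,
  \exp\left\{\frac{Z}{2}-\int_s^r\dd t\left[\frac{|\nabla U|^2}{4}
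      -\frac{\nabla^2U}{2}\right]\right\}.
\end{equation*}
Multiplication by $e^{-Z}$ gives the weight of the process driven backwards
from $\pi_{\kap r}$, which does not explode either. The reweighted law of $x_r$
is thus $\pi_{\kap r}$, and the Markov property gives (\ref{eq:hs}).


\section{Time evolution of the generating function}

For anharmonic potentials the moment hierarchy of Ref.~\cite{spec11} does not
close. We avoid it by varying the initial time. From (\ref{eq:hs}),
\begin{equation*}
  \psi_\lam(r)-\psi_\lam(s) = \mean{(e^{-Z}-e^{-\lam Z})e^{-\lam W_r}}_s,
\end{equation*}
in which we insert
\begin{equation*}
  e^{-Z}-e^{-\lam Z} = (\lam-1)Z + (e^{-Z}-1+Z) - (e^{-\lam Z}-1+\lam Z).
\end{equation*}
The second term is non-negative, and by (\ref{eq:hs}) its mean is
$\mean{Z}_s$. This is $O(r-s)$ uniformly by (\ref{eq:mom}), and it is $o(r-s)$
as $r\downarrow s$ because $\mean{V_s}_s=0$. The modulus of the third term is
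at most $|\lam|^2Z^2/2$, with mean $O((r-s)^2)$. Therefore $\psi_\lam$ is
Lipschitz continuous, with right derivative
\begin{equation}
  \label{eq:evol}
  \dot\psi_\lam(s) = \kap(\lam-1)D(s), \qquad
  D(s) \equiv \mean{V_se^{-\lam W_s}}_s.
\end{equation}
For small $|\lam|$ we have $|\psi_\lam(s)-1|<1/2$ for all $s$, so that
\begin{equation}
  \label{eq:log}
  \ln\psi_\lam(0) = (1-\lam)\,\kap\int_0^{\ts}\dd s\;
  \frac{\mean{V_se^{-\lam W_s}}_s}{\mean{e^{-\lam W_s}}_s}.
\end{equation}

Now introduce the joint cumulants and their time-ordered integrals,
\begin{eqnarray}
  K_n(t_1,\dots,t_n) \equiv \mean{V_{t_1};\dots;V_{t_n}}_{t_1}, \nonumber\\
  \label{eq:R}
  R_n \equiv \kap^n\int_{0<t_1<\dots<t_n<\ts}\dd t_1\cdots\dd t_n\;
  K_n(t_1,\dots,t_n).
\end{eqnarray}
In $K_n$ the system is in equilibrium at the earliest time $t_1$, so $R_1=0$.
By (\ref{eq:mom}) we may differentiate (\ref{eq:log}) under the integral any
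number of times at $\lam=0$. The coefficient of $(-\lam)^m$ in the quotient is
$1/m!$ times the joint cumulant of $V_s$ with $m$ copies of $W_s$. Multiplied
by $\kap$ and integrated over $s$, it becomes $R_{m+1}$. Comparing
coefficients in (\ref{eq:log}) gives $c_n$, and the sum (\ref{eq:FN}) then
telescopes:
\begin{equation}
  \label{eq:exact}
  \frac{c_n}{n!} = R_n+R_{n+1}, \qquad
  \Delta F-\Delta F_N = (-1)^NR_{N+1}.
\end{equation}
These identities are the first main result. They hold at every driving speed
and do not require the cumulant series to converge. In particular, the error
of the Gaussian estimate is exactly the three-point integral $R_3$.

As a check, take the harmonic trap $U=kx^2/2$ and switch suddenly from $k=1$
to $k=1+\Delta$. The third cumulant of $x^2/2$ is $k^{-3}$, so
\begin{equation*}
  R_3 = \int_1^{1+\Delta}\dd k\;\frac{(1+\Delta-k)^2}{2k^3}
  = \frac12\ln(1+\Delta)-\frac{\Delta}{2}+\frac{\Delta^2}{4}.
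\end{equation*}
This equals $\Delta F-\mean{w}+c_2/2$ for $w=\Delta x^2/2$, as it should.


\section{Decay of correlations}

To estimate $R_n$ we need to know how fast the driven process forgets its
position, uniformly in $\kap$. We adapt the Lyapunov and coupling method for
polynomial mixing~\cite{vere97,douc04} to a time-dependent drift.

Fix $1<q<1+\al$ and let $\Phi_b(x)\equiv(b+|x|^2)^q$ with
$1\leqslant b\leqslant2$. Since $d+2q-2<a$, the generator
$L\equiv\nabla^2-\nabla U\cdot\nabla$ obeys
\begin{equation*}
  \fl L\Phi_b \leqslant 2q(b+|x|^2)^{q-1}(d+2q-2-x\cdot\nabla U)
  \leqslant C_0-c(b+|x|^2)^{q-1}.
\end{equation*}
Let $b$ grow linearly from $2-\delta$ to $2$ during one unit of time, where
$\delta=\min\{1,c/q\}$. Then $(\partial_t+L)\Phi_b\leqslant C_0$. With
$\Phi\equiv\Phi_2$, It\^o's formula and Fatou's lemma give
\begin{equation}
  \label{eq:drift}
  \fl \E[\Phi(x_{t+1})|x_t=x] \leqslant \Phi_{2-\delta}(x)+C_0
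  \leqslant \Phi(x)-c_0\Phi(x)^{1-1/q}+C_0
\end{equation}
for some $c_0>0$. Choose a ball $\mathcal B$ outside of which
$c_0\Phi^{1-1/q}\geqslant4C_0$. On a larger ball the drift is bounded
uniformly in time. The unit-time transition density of the process killed on
leaving that ball therefore has a positive lower bound on
$\mathcal B\times\mathcal B$, which depends only on $d$, the two radii and the
bound on the drift~\cite{aron68}.

Now run two copies of the process and couple each unit step maximally. Copies
that have met stay together, and two copies in $\mathcal B$ meet in the next
step with probability at least $\eta>0$. Put
$\Psi(x,y)\equiv\Phi(x)+\Phi(y)+2C_0/\eta$ for $x\neq y$ and
$\Psi(x,x)\equiv0$. One step creates the additive term $2C_0$ from
(\ref{eq:drift}). If both copies are in $\mathcal B$, the chance of meeting
cancels it. Otherwise half of the negative term does. For $x\neq y$, the mean
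of $\Psi$ after one step is thus at most
\begin{equation*}
  \Psi-\frac{c_0}{2}\left[\Phi(x)^{1-1/q}+\Phi(y)^{1-1/q}\right]
  \leqslant \Psi-q\eps_0\Psi^{1-1/q}
\end{equation*}
for some $\eps_0>0$. Define $h_j(z)\equiv(z^{1/q}+\eps_0j)^q$ for $z>0$ and
$h_j(0)\equiv0$. These functions are increasing and concave, and
$h_{j+1}(z-q\eps_0z^{1-1/q})\leqslant h_j(z)$ by the concavity of $z^{1/q}$. By
Jensen's inequality, $h_j(\Psi)$ evaluated after $j$ steps is a
supermartingale. The probability that the copies have not met after $j$ steps
is hence at most $\Psi(x,y)/(\eps_0j)^q$.

Let $G$, with $|G|\leqslant1$, be a functional of the path from time $t+\tau$
on, and let $H(x)\equiv\E[G|x_t=x]$. We have shown that
\begin{equation}
  \label{eq:forget}
  |H(x)-H(0)| \leqslant
  C\min\left\{1,\left(\frac{1+|x|^2}{\tau}\right)^q\right\}.
\end{equation}
If $G'$, with $|G'|\leqslant1$, depends on the path up to time $t$, then the
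covariance satisfies $|\mean{G';G}_s|\leqslant2\mean{|H(x_t)-H(0)|}_s$. For any
$p<\al$ we can take $q>p$, and (\ref{eq:mom}) bounds this expression by
$C(1+\tau)^{-p}$.

Unbounded functionals are covered by Davydov's inequality~\cite{davy68}. It
states that if all such covariances are at most $\varrho$, then
$|\mean{G';G}|\leqslant C\varrho^{1-2/m}\|G'\|_m\|G\|_m$ in terms of $L^m$
norms, for any $m>2$. Taking $m$ large, we find for every $\nu<\al$
\begin{equation}
  \label{eq:cov}
  |\mean{G';G}_s| \leqslant C(1+\tau)^{-\nu}
\end{equation}
whenever $G'$ and $G$ are products of a fixed number of $V$'s and of factors
bounded by one.

Finally, split $t_1<\dots<t_n$ at the largest gap, whose length is at least
$(t_n-t_1)/(n-1)$. If the later group of variables is replaced by an
independent copy, the joint cumulant vanishes. The replacement changes each
moment in the cumulant by a covariance of the form (\ref{eq:cov}). Hence
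\begin{equation}
  \label{eq:Kbound}
  |K_n(t_1,\dots,t_n)| \leqslant C(1+t_n-t_1)^{-\nu}.
\end{equation}


\section{Logarithmic traps}

The exponent in (\ref{eq:Kbound}) cannot be raised above $\al$. We call $U$ a
\emph{logarithmic trap} if, for $x\neq0$,
\begin{equation}
  \label{eq:logtrap}
  U(x,u) = a\ln|x|+U_\infty(u)+\tilde U(x,u), \qquad d<a<\infty.
\end{equation}
Here $U_\infty$ is continuously differentiable, and $\tilde U$,
$x\cdot\nabla\tilde U$ and $\partial_u\tilde U$ tend to zero as
$|x|\ra\infty$, uniformly in $u$. The core of the trap is arbitrary. The
equilibrium probability of $|x|>z$ is asymptotic to $A(u)z^{-2\al}$, which
defines the tail amplitude $A\propto e^{F-U_\infty}$. The function $V$ is
bounded, and as $|x|\ra\infty$
\begin{equation*}
  V(x,u) \ra g(u) \equiv -A'(u)/A(u).
\end{equation*}

By (\ref{eq:hs}), the law of $x_t$ under $\mean{\cdots}_s$ is at most
$e^{\sup|V|}\pi_{\kap t}$, so its tail is $O(z^{-2\al})$. From now on we fix
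$\max\{1,\al\}<q<1+\al$. The average of (\ref{eq:forget}) is then
$O(\tau^{-\al})$, and \emph{for logarithmic traps (\ref{eq:cov}) and
  (\ref{eq:Kbound}) hold with $\nu=\al$}. Moreover,
\begin{equation}
  \label{eq:small}
  \sup_{s\leqslant t}|\mean{V_t}_s| \ra 0 \qquad (\kap\ra0).
\end{equation}
Indeed, (\ref{eq:hs}) gives
$\mean{V_t}_s=\mean{(1-e^{W_t-W_s})V_t}_s=O(\kap(t-s))$, which settles the case
$t-s\leqslant\kap^{-1/2}$. Otherwise put $r=t-\kap^{-1/2}$. The averaged bound
(\ref{eq:forget}) shows that $\mean{V_t}_s-\mean{V_t}_r=O(\kap^{\al/2})$.

Long-time correlations come from distant excursions. Let $\kap\ra0$ while a
time scale $\theta$ tends to infinity. Start from $x_s=\sqrt\theta\,y$ with
$y\neq0$ and put $Y_\tau\equiv|x_{s+\theta\tau}|/\sqrt\theta$, freezing the
potential after $\ts$ if necessary. The drift of $Y$ is
$(d-1-x\cdot\nabla U)/Y$. Away from $Y=0$ it converges uniformly to
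$-(2\al+1)/Y$, which is Lipschitz there. By Gronwall's lemma, $Y$ converges up
to its first passage to any positive level to the Bessel process with
generator $\partial_Y^2-(2\al+1)Y^{-1}\partial_Y$. This process reaches zero
at a time distributed as~\cite{goin03}
\begin{equation}
  \label{eq:zeta}
  \zeta = \frac{|y|^2}{4\chi},
\end{equation}
where $\chi$ has the density $\chi^\al e^{-\chi}/\Gamma(1+\al)$. Thus the first
time $\zeta_\eps$ at which $Y=\eps$ converges in distribution to $\zeta$ when
first $\theta\ra\infty$ and then $\eps\ra0$.

We will twice have to average over the starting point. Let $\kap s\ra u$, and
let $f$ be a $\kap$-dependent function with
\begin{equation*}
  |f(x)|\leqslant C\min\{1,[(1+|x|^2)/\theta]^{q'}\}, \qquad
  f(\sqrt\theta\,y)\ra\E\varphi(\zeta)
\end{equation*}
for some $q'>\al$ and all $y\neq0$, where $z^{-\al-1}\varphi(z)$ is integrable.
Then
\begin{equation}
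  \label{eq:avg}
  \fl \theta^\al\mean{V_sf(x_s)}_s \ra
  \omega A(u)g(u)\int_0^\infty\dd z\;\al z^{-\al-1}\varphi(z), \qquad
  \omega\equiv\frac{1}{4^\al\Gamma(1+\al)}.
\end{equation}
To see this, note that $|x|<1$ contributes $O(\theta^{\al-q'})$. Elsewhere
substitute $x=\sqrt\theta\,y$. The integrand is dominated by the integrable
function $C|y|^{-a}\min\{1,|y|^{2q'}\}$, so the limit is
$Ag\int_0^\infty\dd|y|\,2\al|y|^{-2\al-1}\E\varphi(\zeta)$. The substitution
$z=|y|^2/(4\chi)$ and $\E(4\chi)^{-\al}=\omega$ give (\ref{eq:avg}).

We apply this to $K_n$ with $n\geqslant2$. Fix $0=\tau_1<\dots<\tau_n$, let
$t_i=t_1+\theta\tau_i\leqslant\ts$, and suppose that $\kap t_i\ra u_i$. Expand
$K_n$ in moments. A moment that contains $V_{t_1}$ is a covariance, because
$V_{t_1}$ is centered, and so it is $O(\theta^{-\al})$. Every other moment
tends to zero by (\ref{eq:cov}) and (\ref{eq:small}). Therefore
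\begin{equation*}
  \fl K_n = \mean{V_{t_1}[H(x_{t_1})-H(0)]}_{t_1}+o(\theta^{-\al}), \qquad
  H(x)\equiv\E[V_{t_2}\cdots V_{t_n}|x_{t_1}=x].
\end{equation*}
Also $H(0)\ra0$, since by (\ref{eq:forget}) it differs from
$\mean{V_{t_2}\cdots V_{t_n}}_{t_1}$ by $O(\theta^{-\al})$.

To find $H(\sqrt\theta\,y)$ we distinguish three events. If
$\zeta_\eps>\tau_n$, the product equals $g(u_2)\cdots g(u_n)+o(1)$. If
$\tau_{j-1}<\zeta_\eps\leqslant\tau_j-\delta$ for some $j$, we use the strong
Markov property at $\zeta_\eps$. By (\ref{eq:forget}), the conditional mean of
$V_{t_j}\cdots V_{t_n}$ is within $C(\eps^2/\delta)^q+o(1)$ of
$\mean{V_{t_j}\cdots V_{t_n}}_{t_1}$, which tends to zero. In the remaining
event $\zeta_\eps$ lies within $\delta$ of some $\tau_j$. We now send
$\theta\ra\infty$, $\eps\ra0$ and $\delta\ra0$, in this order. The last event
becomes negligible because $\zeta$ has a density. Thus $H(\sqrt\theta\,y)$
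tends to $g(u_2)\cdots g(u_n)$ times the probability that $\zeta>\tau_n$.
Equation (\ref{eq:avg}) with $f=H-H(0)$ and $q'=q$ yields
\begin{equation}
  \label{eq:Klim}
  (t_n-t_1)^\al K_n(t_1,\dots,t_n) \ra \omega A(u_1)\prod_{i=1}^ng(u_i).
\end{equation}


\section{Slow driving}

We first return to a general potential. For $n\geqslant2$, inserting
(\ref{eq:Kbound}) into (\ref{eq:R}) gives
\begin{equation}
  \label{eq:Rbound}
  |R_n| \leqslant C\kap^{n-1}\int_0^{1/\kap}\dd\tau\;
  \tau^{n-2}(1+\tau)^{-\nu}.
\end{equation}
Hence $R_n=O(\kap^\nu)$ for every $\nu<\min\{\al,n-1\}$.

Suppose that $\al>n-1$ and write $t_1=u/\kap$, $t_i=t_1+\tau_i$. On a fixed time
interval after $t_1$, the drift converges locally uniformly to that of the
frozen potential $U(\cdot,u)$. The process therefore converges in law to the
stationary frozen process. By (\ref{eq:mom}), $K_n$ tends to the corresponding
equilibrium cumulant $K_n^u(0,\tau_2,\dots,\tau_n)$ of $V(\cdot,u)$. Dominated
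convergence, using (\ref{eq:Kbound}) with $\nu>n-1$, gives
\begin{equation}
  \label{eq:reg}
  \fl \frac{R_n}{\kap^{n-1}} \ra \gam_n \equiv \int_0^1\dd u
  \int_{0<\tau_2<\dots<\tau_n}\dd\tau_2\cdots\dd\tau_n\;
  K_n^u(0,\tau_2,\dots,\tau_n).
\end{equation}
Since $R_{n+1}=o(\kap^{n-1})$, we also have $c_n/\kap^{n-1}\ra n!\,\gam_n$. This
is the leading term found in Ref.~\cite{xu26}, with the gap replaced by the
much weaker condition $\al>n-1$.

Next take a logarithmic trap with $\al<n-1$. We use $u_i=\kap t_i$ as
integration variables and choose $\theta=1/\kap$. Then $\kap^{-\al}K_n$ is
dominated by $C(u_n-u_1)^{-\al}$, which is integrable over the ordered $u_i$.
We insert the limit (\ref{eq:Klim}) and perform the $n-2$ inner integrations
using $g=-(\ln A)'$:
\begin{equation}
  \label{eq:anom}
  \fl \frac{R_n}{\kap^\al} \ra \tilde\gam_n \equiv \frac{\omega}{(n-2)!}
  \int_0^1\dd u\int_u^1\dd v\;\frac{A(u)g(u)g(v)}{(v-u)^\al}
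  \left[\ln\frac{A(u)}{A(v)}\right]^{n-2}.
\end{equation}

In the marginal case $\al=n-1$ we use the variables $u=\kap t_1$,
$\theta=t_n-t_1$ and $\tau_i=(t_i-t_1)/\theta$. The range $\theta<1$
contributes $O(\kap^{n-1})$. In the remaining range put $\theta=\kap^{-z}$ with
$0<z<1$, so that $\dd\theta/\theta=\ln(1/\kap)\,\dd z$. The integrand
$\theta^{n-1}K_n$ is bounded, and it tends to $\omega A(u)g(u)^n$ by
(\ref{eq:Klim}), because $\kap\theta\ra0$. Thus
\begin{equation}
  \label{eq:marg}
  \frac{R_n}{\kap^{n-1}\ln(1/\kap)} \ra \gam_n^\ast \equiv
  \frac{\omega}{(n-2)!}\int_0^1\dd u\;A(u)g(u)^n.
\end{equation}

Together with (\ref{eq:exact}), these limits give the second main result. For
every $N\geqslant1$,
\begin{equation}
  \label{eq:main}
  \fl (-1)^N(\Delta F-\Delta F_N) = \left\{
    \begin{array}{ll}
      {[\gam_{N+1}+o(1)]}\,\kap^N & \al>N, \\[2pt]
      {[\gam^\ast_{N+1}+o(1)]}\,\kap^N\ln(1/\kap) \quad & \al=N, \\[2pt]
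      {[\tilde\gam_{N+1}+o(1)]}\,\kap^\al & \al<N.
    \end{array}\right.
\end{equation}
The first line holds for all potentials obeying (i) and (ii), and the other
two hold for all logarithmic traps. For a general potential with
$\al\leqslant N$ the error is $O(\kap^\nu)$ for every $\nu<\al$.

If $A$ is monotonic and not constant, the integrands of $\gam^\ast_n$ and
$\tilde\gam_n$ have a fixed sign and these amplitudes do not vanish. The
condition $\al>N$ is therefore optimal. So is the condition $\al>n-1$ for
$c_n=O(\kap^{n-1})$, since all these amplitudes are positive for decreasing $A$.
Once $N>\al$, further cumulants no longer improve the order of the estimate.
For $\al<1$ even the fluctuation-dissipation relation between variance and mean
fails in the slow limit, because
$c_2/(2c_1)\ra1+\tilde\gam_3/\tilde\gam_2\neq1$.

The regular coefficients are explicit for breathing traps,
$U(x,u)=U_0(\sqrt{k(u)}\,x)$. Writing $\mean{\cdots}^u$ for the average over
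$\pi_u$, we have
\begin{equation*}
  V = \frac{k'}{2k}(x\cdot\nabla U-d) = -L\phi, \qquad
  \phi \equiv \frac{k'}{4k}\left(|x|^2-\mean{|x|^2}^u\right).
\end{equation*}
By ergodicity of the frozen process, $\int_0^\infty\dd\tau\,e^{\tau L}V=\phi$ in
$L^m(\pi_u)$ for $1\leqslant m<\al$. Using reversibility, the $\tau$ integrals
in (\ref{eq:reg}) then equal $\mean{V\phi}^u$ for $n=2$ and $\mean{V\phi^2}^u$
for $n=3$. Integration by parts gives
$\mean{(x\cdot\nabla U-d)f}^u=\mean{x\cdot\nabla f}^u$, and hence
\begin{equation}
  \label{eq:breath}
  \fl \gam_2 = \int_0^1\dd u\left(\frac{k'}{2k}\right)^2\mean{|x|^2}^u, \qquad
  \gam_3 = \int_0^1\dd u\left(\frac{k'}{2k}\right)^3\mean{|x|^2;|x|^2}^u.
\end{equation}
For a stiffening trap with $\al>2$ we have $\gam_3>0$, so the exponent is
exactly 2.

All three regimes occur in a one-parameter deformation of the oscillator of
Ref.~\cite{spec11}. For $d=1$, $a>1$ and $\Delta>0$ let
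\begin{equation}
  \label{eq:ex}
  U(x,u) = \frac{a}{2}\ln\left[1+\frac{k(u)x^2}{a}\right], \qquad
  k(u) = 1+\Delta u.
\end{equation}
This trap has the same curvature at the origin and the same
$\Delta F=\frac12\ln(1+\Delta)$ as the harmonic one, to which it reduces for
$a\ra\infty$. It has $\al=(a-1)/2$ and
$A=(a/k)^\al/[\al\mathrm B(\frac12,\al)]$, where $\mathrm B$ is the beta
function. For $a>5$, equation (\ref{eq:breath}) gives
\begin{equation}
  \label{eq:exgam}
  \frac{\Delta F-\Delta F_2}{\kap^2} \ra
  \frac{a^2(a-2)}{(a-3)^2(a-5)}\,\frac{\Delta^2}{16}
  \left[1-\frac{1}{(1+\Delta)^4}\right].
\end{equation}
For the harmonic trap the first factor is replaced by one. This is the
quadratic law of Ref.~\cite{spec11}, whose driving speed is our $\kap\Delta$. At
$a=5$, equation (\ref{eq:marg}) gives
$\gam_3^\ast=\frac{75}{128}\Delta^2[1-(1+\Delta)^{-4}]$. This equals the residue
of (\ref{eq:exgam}) at $\al=2$, which checks the two calculations against each
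other. For $1<a<5$ the error is proportional to $\kap^{(a-1)/2}$.


\section{Limit distribution}

When $\al$ is finite, high cumulants can be dominated by rare excursions and
do not determine the limit distribution. We obtain it directly from
(\ref{eq:evol}). Fix a real $\xi\neq0$, on which constants may now depend, and
set
\begin{equation}
  \label{eq:theta}
  \lam = \frac{\ii\xi}{\kap\theta}, \qquad
  \theta = \left\{
    \begin{array}{ll}
      \kap^{-1/2} & \al>1, \\
      \kap^{-1/2}\sqrt{\ln(1/\kap)} \quad & \al=1, \\
      \kap^{-1/(1+\al)} & \al<1.
    \end{array}\right.
\end{equation}
In all cases $\kap\theta\ra0$. We will show that $\lam D$ is uniformly bounded
and that, for each $u<1$ and $s=u/\kap$,
\begin{equation}
  \label{eq:goal}
  \lam D(s)-\Lambda(u)\psi_\lam(s) \ra 0
\end{equation}
with a bounded function $\Lambda$. Since $|\lam|\ra\infty$, equation
(\ref{eq:evol}) then reads $\dd\psi_\lam/\dd u=\Lambda\psi_\lam$ up to a bounded
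error that vanishes pointwise. Gronwall's lemma gives
$\psi_\lam(0)\ra\exp(-\int_0^1\dd u\,\Lambda)$.

For $0\leqslant M\leqslant\ts-s$ we have the pathwise identity
\begin{equation}
  \label{eq:path}
  e^{-\lam W_s} = e^{-\lam W_{s+M}}
  -\frac{\ii\xi}{\theta}\int_0^M\dd\tau\;V_{s+\tau}e^{-\lam W_{s+\tau}}.
\end{equation}
It implies
\begin{equation}
  \label{eq:D}
  \fl \lam D(s) = \lam\mean{V_se^{-\lam W_{s+M}}}_s
  +\frac{\xi^2}{\kap\theta^2}\int_0^M\dd\tau\;J(\tau), \qquad
  J(\tau)\equiv\mean{V_sV_{s+\tau}e^{-\lam W_{s+\tau}}}_s.
\end{equation}
Because $V_s$ is centered, $|J(\tau)|\leqslant C(1+\tau)^{-\nu}$ by
(\ref{eq:cov}).

Consider first a general potential with $\al>1$. Take $\nu>1$ and $M=\ts-s$, so
that the first term in (\ref{eq:D}) vanishes and $\lam D$ is bounded. For fixed
$\tau<\tau'$ we replace $W_{s+\tau}$ by $W_{s+\tau'}$ in $J(\tau)$, factorize
the average by (\ref{eq:cov}), and then replace $W_{s+\tau'}$ by $W_s$. This
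gives
\begin{equation*}
  |J(\tau)-K_2(s,s+\tau)\psi_\lam(s)| \leqslant
  C\tau'/\theta+C(\tau'-\tau)^{-\nu}.
\end{equation*}
Let $\kap\ra0$ and then $\tau'\ra\infty$. Dominated convergence in $\tau$ proves
(\ref{eq:goal}) with $\Lambda=\xi^2\int_0^\infty\dd\tau\,K_2^u(0,\tau)$.

Now consider a logarithmic trap with $\al\leqslant1$, and let
$H_t(x)\equiv\E[e^{-\lam W_t}|x_t=x]$. We use (\ref{eq:path}) with $s=t$ and
$M=\ts-t$, and apply (\ref{eq:forget}) to the integrand. Since $q>1$,
integration over $\tau$ and the bound $|H_t|\leqslant1$ give
\begin{equation}
  \label{eq:H}
  |H_t(x)-H_t(0)| \leqslant C\min\{1,(1+|x|^2)/\theta\}.
\end{equation}
The average of the right-hand side over a law with tail $O(z^{-2\al})$ is
$O(e_\theta)$, where $e_\theta=\theta^{-\al}$ for $\al<1$ and
$e_\theta=\theta^{-1}\ln\theta$ for $\al=1$. Thus $D=O(e_\theta)$, and $\lam D$
is bounded by the choice of $\theta$. From (\ref{eq:evol}) we get
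$|\psi_\lam(t)-\psi_\lam(s)|\leqslant C\kap(t-s)$. As $\psi_\lam(t)$ is the
equilibrium average of $H_t$, it follows that for $t\geqslant s$
\begin{equation}
  \label{eq:H0}
  |H_t(0)-\psi_\lam(s)| \leqslant C[e_\theta+\kap(t-s)].
\end{equation}

For $\al=1$ take $M=\theta$ in (\ref{eq:D}), which is allowed for small $\kap$.
By (\ref{eq:cov}) the first term is $O(|\lam|/\theta)$ and tends to zero. The
range $\theta/\ln\theta<\tau<\theta$ contributes $O(\ln\ln\theta)$ to the
integral. For smaller $\tau$, the Markov property with (\ref{eq:H}) and
(\ref{eq:H0}) gives
$J(\tau)=K_2(s,s+\tau)\psi_\lam(s)+O(e_\theta+\kap\tau)$, and the error
integrates to $O(1)$. As in the derivation of (\ref{eq:marg}), equation
(\ref{eq:Klim}) yields
\begin{equation*}
  \int_0^{\theta/\ln\theta}\dd\tau\;K_2(s,s+\tau)
  = \left[\frac{A(u)g(u)^2}{4}+o(1)\right]\ln\theta.
\end{equation*}
Since $\ln\theta/(\kap\theta^2)\ra1/2$, this proves (\ref{eq:goal}) with
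$\Lambda=\xi^2Ag^2/8$.

For $\al<1$, start from $x_s=\sqrt\theta\,y$ and stop at
$r=s+\theta\zeta_\eps$. This time precedes $\ts$ with probability tending to
one. Up to terms that vanish in probability we have
$\lam(W_s-W_r)=\ii\xi g(u)\zeta_\eps$ and, by (\ref{eq:H}) and (\ref{eq:H0}),
$H_r(x_r)=\psi_\lam(s)+O(\eps^2)$. The strong Markov property, followed by
$\eps\ra0$, gives
\begin{equation*}
  H_s(\sqrt\theta\,y)-H_s(0)
  = \psi_\lam(s)\,\E[e^{-\ii\xi g(u)\zeta}-1]+o(1).
\end{equation*}
Along any subsequence on which $\psi_\lam(s)$ converges we can apply
(\ref{eq:avg}) with $f=H_s-H_s(0)$ and $q'=1$. Here $\lam=\ii\xi\theta^\al$, and
\begin{equation*}
  \int_0^\infty\dd z\;\al z^{-\al-1}(e^{-\ii\xi gz}-1)
  = -\Gamma(1-\al)(\ii\xi g)^\al
\end{equation*}
with the principal branch. This proves (\ref{eq:goal}) with
$\Lambda=-\omega\Gamma(1-\al)A\,(\ii\xi g)^{1+\al}$.

Collecting the three cases, we obtain the third main result. As $\kap\ra0$,
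\begin{equation}
  \label{eq:limit}
  \fl \left\langle e^{-\ii\xi(w-\Delta F)/(\kap\theta)}\right\rangle \ra
  \left\{
    \begin{array}{ll}
      \exp(-\gam_2\xi^2) & \al>1, \\[3pt]
      \exp(-\gam_2^\ast\xi^2/2) & \al=1, \\[3pt]
      \displaystyle\exp\left\{\frac{\Gamma(1-\al)}{4^\al\Gamma(1+\al)}
        \int_0^1\dd u\;A(u)[\ii\xi g(u)]^{1+\al}\right\} \quad & \al<1.
    \end{array}\right.
\end{equation}
The first line holds for all potentials obeying (i) and (ii), and the other
two hold for logarithmic traps. By L\'evy's continuity theorem, the rescaled
work converges in distribution.

For $\al>1$ the limit is the Gaussian predicted in Ref.~\cite{spec04}. At
$\al=1$ it is still Gaussian, but its variance $\gam_2^\ast$ is only half the
limit of the rescaled variance of $w$. The same factor of two is known from
billiards with marginal correlations~\cite{bali17}. For $\al<1$ and
non-constant $A$, the work fluctuates on the scale
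$\kap^{\al/(1+\al)}\gg\kap^{1/2}$ and its limit is a stable law of index
$1+\al$. For the trap (\ref{eq:ex}) this happens throughout $1<a<3$, although
an equilibrium state exists at every stage of the protocol and the work is
bounded.


\section{Conclusions}

The error of a truncated cumulant estimate of the free energy is a single
time-ordered correlation integral. Its analysis shows that the $\kap^2$ law
found for the harmonic oscillator needs neither linear forces nor a spectral
gap. Within our assumptions it is enough that the virial at infinity exceeds
$d+4$ thermal units, while the Gaussian limit needs only more than $d+2$.
Logarithmic traps show that both thresholds are sharp. Between them the
distribution is asymptotically Gaussian, but the error exponent depends on the
system and the amplitude (\ref{eq:anom}) is non-local in the protocol.

At and below the thresholds we have determined the exact asymptotics for the
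traps (\ref{eq:logtrap}). For other potentials, including those in which the
coefficient of the logarithm is driven, we have proved only the upper bound
(\ref{eq:Rbound}). Since (\ref{eq:exact}) rests on the Hummer--Szabo relation
and on moment bounds alone, it is also a natural starting point for inertial
dynamics and for jump processes.


\end{document}
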